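# Summable exponential maps are Lebesgue density points of hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call $\lambda$ summable if the map $g(z)=\lambda e^z$ satisfies $\sum_n|(g^n)'(0)|^{-1}<\infty$. We prove that every summable parameter is a Lebesgue density point of hyperbolic parameters. The singular orbit may be unbounded and recurrent. This answers a question of Aspenberg and Cui on non-recurrent parameters and extends theorems of Dobbs and of Wang and Zhang. It follows that Collet–Eckmann parameters have zero area in the exponential family.

## 1. Introduction

A parameter $\lambda\ne0$ is *hyperbolic* if $g(z)=\lambda e^z$ has an attracting cycle. Hubbard suggested that almost every parameter is hyperbolic (see [D]). This is open, as is density of hyperbolicity. The best previous results in this direction known to me are the following.

* Wang and Zhang [WZ] proved that $\lambda=1$ is a Lebesgue density point of hyperbolic parameters.
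* Dobbs [D] proved the same for Misiurewicz parameters, whose postsingular set is bounded and uniformly repelling.
* Aspenberg and Cui [AC] studied *non-recurrent* parameters, those with $0\in J(g)$ and $0\notin\omega(0)$. They proved that these have zero area and are limits of hyperbolic parameters. They suggested [AC, Remark 3] that they should be density points as well.
* Makienko and Sienra [MS] and Urbański and Zdunik [UZ] proved structural instability under summability hypotheses; see also Astorg [A]. To my knowledge, these results all impose further conditions on the singular orbit.

Call $\lambda$ *summable* if $\sum_{n\ge0}|(g^n)'(0)|^{-1}<\infty$. Summable parameters are not hyperbolic.

**Theorem A.** *Every summable parameter $\lambda_0$ is a Lebesgue density point of the set $\mathcal H$ of hyperbolic parameters:*
$$\lim_{r\to0}\frac{\operatorname{area}(\mathcal H\cap B(\lambda_0,r))}{\pi r^2}=1 .$$

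**Theorem B.** *The set of summable parameters has zero area.*

Theorem A implies Theorem B, but we prove B first and use it. We also prove transversality at every summable parameter, with no condition on the postsingular set (Proposition 6).

Non-recurrent parameters are summable [AC, Lemma 2.2], so Theorem A answers the question of Aspenberg and Cui and contains the results of [WZ, D, AC] listed above.

The theorems also cover all Collet–Eckmann parameters, those for which $|(g^n)'(0)|$ grows at least exponentially, however recurrent they are. In the real quadratic family and among rational maps, such parameters have positive measure, by the line of work begun by Jakobson and Rees. Theorem B shows that the analogous statement for the exponential family is false. Hubbard's conjecture itself is not proved here.

**Method.** The starting point is the mechanism in Chen and Keen's Theorem B [CK]. One moves the parameter so that the orbit of an asymptotic value lands deep in its own tract. The exponential contraction there beats the accumulated expansion and creates an attracting cycle. Exponential versions of this trap appear in [D, AC].

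Lemma 7 is a quantitative form of the mechanism, valid for recurrent orbits. Traps that close at different times are disjoint, so their total area bounds the area of parameters that lose expansion. This replaces the usual parameter exclusion. It shows that most parameters near $\lambda_0$ are hyperbolic or summable, and Theorem B removes the second possibility.

We also use Przytycki's shrinking neighbourhoods [P], the transfer operator method of Tsujii, Levin and Makienko (see [L, MS, UZ]), the blow-up of line fields as in [M], and the analysis of orbits far to the right as in [WZ, D].

## 2. Notation and three lemmas

We use the family $f=f_c(z)=e^z+c$. Translation by $c$ conjugates it to $\lambda e^z$ with $\lambda=e^c$, and this change of parameter preserves null sets and density points. Put
$$z_n=f_c^n(c),\qquad D_n=(f_c^n)'(c)=e^{z_0+\dots+z_{n-1}},\qquad W_n=\sum_{j=0}^n\frac1{|D_j|},\qquad L_n=\sum_{j=0}^n\frac1{D_j}.$$
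These are functions of $c$. By induction,
$$z_n'(c)=D_nL_n.\tag{1}$$

The *depth* of a point $x$ is $-\operatorname{Re}x$. At depth $t$ we have $|f'(x)|=|f(x)-c|=e^{-t}$. Write
$$t_n=-\operatorname{Re}z_n,\qquad u_n=\log|D_{n+1}|=\log|D_n|-t_n .$$
A *record* of an orbit is a time at which it is at least as deep as at all earlier times.

A *segment* of length $n$ is a finite orbit $x_0,\dots,x_n$. Its *radius* is the largest $\rho$ such that the branch of $f^{-n}$ taking $x_n$ to $x_0$ extends holomorphically to $B(x_n,\rho)$. Such branches are univalent. Let $\rho_n(c)$ be the radius of $z_0,\dots,z_n$, with $\rho_0=\infty$.

The map $f$ is not injective on any disc of radius greater than $\pi$. So Koebe's one-quarter theorem gives, for a segment of radius at least $\rho$ and $0\le j<n$,
$$|(f^{n-j})'(x_j)|\ge\frac{\rho}{4\pi};\qquad\text{in particular}\quad |D_j|\le\frac{4\pi|D_n|}{\rho_n}.\tag{2}$$
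The singular values of $f^n$ are $z_0,\dots,z_{n-1}$, so
$$\rho_n\ge\min_{j<n}|z_n-z_j|.\tag{3}$$

**Lemma 1 (traps).** *The parameter $c$ is hyperbolic if, for some $m$, either*

*(a) $\sum_{j\le m}|D_j|\le e^{t_m}/12$, or*

*(b) $\rho_m\ge1$ and $u_m\le-3$.*

*Proof.* (a) Let $\delta=e^{-t_m}$. By induction on $j\le m$, on $B(c,4\delta)$ we have $|(f^j)'|\le2|D_j|$ and $|f^j-z_j|\le8\delta|D_j|$. Indeed,
$$\log|(f^j)'/D_j|\le\sum_{i<j}|f^i-z_i|\le 2/3<\log2.$$
Hence $f^{m+1}$ maps $B(c,4\delta)$ into $B(c,2\delta)$, and Schwarz's lemma applies.

(b) By Koebe, $f^m$ maps $B(c,1/(4|D_m|))$ into $B(z_m,1)$. So $f^{m+1}$ maps it into the smaller disc $B(c,e^{-2}/|D_m|)$. ∎

**Lemma 2 (radii).** *Let $x_0,\dots,x_n$ be a segment in which $x_0,\dots,x_{n-1}$ have depth at most $t$.*

*(a) Its radius is at least $e^{-t}/(16W_n)$.*

*(b) If $x_n$ has depth exactly $t$ and the radius is at most $\rho$, where $\rho\ge5$, then*
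$$\sum_{j<n,\ t_j\ge t-2\rho}e^{-u_j}\ \ge\ e^{-3\rho}.$$

*Proof.* Let $\delta=e^{-t}$. We claim that the radius is at least $\rho$ whenever
$$\sum_{j<n,\ |z_j-x_n|<2\rho}|D_j|^{-1}\le\frac{\delta}{16\rho}.$$
Put $a_j=16\rho^2/(\delta|D_j|)$ for the indices in this sum and $a_j=0$ otherwise. Let $r_0=2\rho$ and $r_{j+1}=r_j-a_j$, so that $r_n\ge\rho$.

Suppose $j<n$ and the branch $\psi$ of $f^{-j}$ taking $x_n$ to $x_{n-j}$ exists on $B(x_n,r_j)$. If $\psi(\zeta)=c$ with $\zeta\in B(x_n,r_{j+1})$, then $\zeta=z_j$ and $\psi'(\zeta)=1/D_j$. Koebe's growth theorem, centred at $\zeta$, then gives
$$\delta\le|\psi(x_n)-\psi(\zeta)|\le\frac{2r_j^2}{a_j|D_j|}\le\frac\delta2,$$
which is absurd. So the next branch $\log(\psi-c)$ exists on $B(x_n,r_{j+1})$. This proves the claim, and (a) follows.

In (b), the criterion fails for every $\rho'>\rho$. Letting $\rho'\downarrow\rho$, the sum of $|D_j|^{-1}$ over $j<n$ with $|z_j-x_n|\le2\rho$ is at least $e^{-t}/(16\rho)$. These indices satisfy $t_j\ge t-2\rho$ and $|D_j|^{-1}\le e^{-u_j-t+2\rho}$. Finally, $16\rho\le e^\rho$. ∎

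Given $W\ge1$, call $(c,n)$ *regular* if $n\ge 1$, $W_n(c)\le W$ and $|L_n(c)|\ge1/W$.

**Lemma 3 (parameter discs).** *There is $\kappa=\kappa(W)\in(0,\frac1{100W})$ with the following property. Let $(c,n)$ be regular, $0<\rho\le\rho_n(c)$, and $\Delta=B(c,\kappa\rho/|D_n(c)|)$. Then for $c'\in\Delta$ and $j\le n$,*
$$\left|\frac{D_j(c')}{D_j(c)}-1\right|\le\frac1{10},\qquad\left|\frac{z_n'(c')}{z_n'(c)}-1\right|\le\frac1{10},\qquad\rho_n(c')\ge\frac\rho5 .$$
*In particular, $z_n$ is univalent on $\Delta$, and $z_n(\Delta)$ lies between the discs about $z_n(c)$ of radii $0.9\kappa\rho/W$ and $\rho/50$.*

*Proof.* Let $\phi$ be the branch of $f_c^{-n}$ taking $z_n$ to $c$. On the unit disc put $\phi_j(\zeta)=f_c^j(\phi(z_n+\rho\zeta))$ for $0\le j\le n$. These maps are univalent, with $|\phi_j'(0)|=\rho|D_j/D_n|$.

Let $h=c'-c$. Then $\sum_j|h|/|\phi_j'(0)|\le\kappa W$. For small $\kappa$, Koebe's theorems show that $g_j=\phi_j^{-1}(\phi_j+h)$ is defined on $|\zeta|\le3/4$ and moves points by $O(|h|/|\phi_j'(0)|)$, with an absolute constant. Since $f_{c'}\circ\phi_{j-1}=\phi_j\circ g_j$, on $|\zeta|\le1/2$ we have
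$$f_{c'}^j\circ\phi_0=\phi_j\circ G_j,\qquad G_j=g_j\circ\dots\circ g_1=\mathrm{id}+O(\kappa W).$$
Also $c'=\phi_0(\zeta_0)$ with $\zeta_0=g_0(0)=O(\kappa W)$.

Differentiating at $\zeta_0$ gives $D_j(c')=D_j(c)(1+O(\kappa W))$. Hence $L_n(c')=L_n(c)+O(\kappa W^2)$. With (1), this gives the first two estimates. By Rouché's theorem, $G_n$ has an inverse branch on $B(0,1/4)$ taking $G_n(\zeta_0)$ to $\zeta_0$, which gives the third. ∎

## 3. Expansion near a summable parameter

Fix a summable $c_0$, and put
$$E_n(c)=\sum_{j\le n}\left|\frac1{D_j(c)}-\frac1{D_j(c_0)}\right|.$$
Each $t_j$ is bounded on $|c-c_0|\le1$. So for each $\eta>0$ there is $T$ such that, for all such $c$ and all $n$,
$$\sum_{j<n,\ t_j(c)\ge T}e^{-u_j(c)}\le\eta+E_n(c).\tag{4}$$
For a segment, write $S(x_0,\dots,x_l)=\sum_{j=1}^l|(f^j)'(x_0)|^{-1}$.

**Lemma 4.** *We have $J(f_{c_0})=\mathbb C$. For each $T>0$ there is $M_T$ such that, for all $c$ in a neighbourhood of $c_0$ depending on $T$, we have $S(x_0,\dots,x_l)\le M_T$ whenever $x_0,\dots,x_{l-1}$ have depth at most $T$.*

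*Proof.* Let $f=f_{c_0}$. There are no wandering or Baker domains [EL]. An attracting or parabolic basin would contain $c_0$ and force $D_n\to0$.

Suppose $U$ is a cycle of Siegel discs, and let $h=(f|_U)^{-1}$. Some sequence of iterates $h^{n_k}$ tends to the identity. There are two cases.

* The depth is unbounded on $U$. Let $w$ be a deepest point of a compact invariant subset of $U$ that reaches very large depth. By Lemma 2(b) and (4), all segments $h^n(w),\dots,w$ have radius greater than $64$. By (2), $|(h^n)'(w)|\le1/2$ for all $n\ge1$, a contradiction.
* The depth is bounded on $U$. By Lemma 2(a), all $h^n$ extend univalently to $B(w,\rho)$, with $\rho$ independent of $w\in U$. Choose this disc to meet the Julia set. Then $h^{n_k}\to\mathrm{id}$ on it, hence $f^{n_k}\to\mathrm{id}$ on it. This is impossible at a repelling periodic point.

Thus $J(f)=\mathbb C$.

Next, there is $p$ such that $|(f^p)'(x_0)|\ge3$ whenever $x_0,\dots,x_{p-1}$ have depth at most $T$. Otherwise, Lemma 2(a) and Koebe give, for every $p$, a disc of fixed radius on which $f^p$ is injective, with centre of depth at most $T$. For $p\ge2$ the real parts of the centres are bounded above, since $f$ is injective on the image of the disc. Translating by $2\pi i\mathbb Z$ and taking a limit, we find a disc on which all iterates are injective. It contains a repelling periodic point. By Koebe its images contain arbitrarily large discs on which $f$ is injective, which is impossible.

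The same inequality holds with $2$ in place of $3$ for $c$ near $c_0$. It is automatic if $\operatorname{Re}x_j\ge pT+1$ for some $j<p$, and otherwise follows by compactness modulo $2\pi i$. We may take $M_T=2pe^{pT}$. ∎

**Lemma 5.** *There are $T\ge1$ and $C_1,\varepsilon_1>0$ with the following property. Suppose $|c-c_0|\le\varepsilon_1$, $E_{n-1}(c)\le\varepsilon_1$ and $t\ge T$. Then every segment of $f_c$ of length $l\le n$ in which $x_0,\dots,x_{l-1}$ have depth at most $t$ satisfies*
$$S(x_0,\dots,x_l)\le C_1e^t .$$

*Proof.* By (4), choose $T$ and $\varepsilon_1$ so that
$$\sum_{j\le n-2,\ t_j\ge T-128}e^{-u_j}<e^{-192},$$
and so that Lemma 4 applies with this $T$. By Lemma 2(b) and (2):

(∗) A segment of length at most $n-1$ that ends at a record of depth at least $T$ has radius greater than $64$. If its length is positive, the derivative along it has modulus at least $2$.

For a segment $y_0,\dots,y_k$, let $I$ be the set of its records $i<k$ of depth at least $T$. Let $i^+$ be the next element of $I$, or $k$ if there is none. Then
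$$S(y_0,\dots,y_k)\le M_T+\sum_{i\in I}\frac{S(y_i,\dots,y_{i^+})}{|(f^i)'(y_0)|}.\tag{5}$$

First suppose $x_0$ has depth exactly $t$. We prove $S\le Ne^t$, with $N=2(1+M_T)$, by induction on $l$. Apply (5) to $y_j=x_{j+1}$, $0\le j\le l-1$. The induction hypothesis gives
$$e^{-t}S(x_0,\dots,x_l)\le1+M_T+N\sum_{i\in I}|(f^{i+1})'(y_0)|^{-1}.$$
It suffices to bound the last sum by $1/2$. For $i\in I$, let $\phi$ be the branch of $f^{-i}$ on $B(y_i,64)$ taking $y_i$ to $y_0$.

* If $c\in\phi(B(y_i,32))$, then $|z_i-y_i|<32$ and, by Koebe, $|\phi'(y_i)|\le7/|D_i|$. The term is at most $7e^{32}e^{-u_i}$. These terms total less than $1/4$.
* Otherwise $8|\phi'(y_i)|\le|y_0-c|=e^{-t}$, so $|(f^i)'(y_0)|\ge8e^t$. By (∗), this derivative at least doubles from one record to the next. Also $|f'(y_i)|\ge e^{-t}$. These terms total at most $1/4$.

This completes the induction. For a general segment, (5) and (∗) now give $S\le M_T+2Ne^t$. ∎

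## 4. Transversality

**Proposition 6.** *If $c_0$ is summable, then $L=\sum_{n\ge0}1/D_n(c_0)\ne0$.*

*Proof.* In this proof we use the coordinate $z-c_0$, in which the map is $g(z)=\lambda e^z$. Put $a_n=g^n(0)$, so that $D_{n+1}=a_{n+1}D_n$.

Suppose $L=0$. Then also $\sum_n a_n/D_n=\sum_{n\ge1}1/D_{n-1}=0$. Hence, in $L^1_{\rm loc}$,
$$q(z):=\sum_{n\ge0}\frac1{D_n(z-a_n)}=\sum_{n\ge0}\frac{k_{a_n}(z)}{D_n},$$
where
$$k_a(z)=\frac1{z-a}-\frac{1-a}z-\frac a{z-1}=\frac{a(a-1)}{z(z-1)(z-a)} .$$
We have $\|k_a\|_{L^1(\mathbb C)}\le C(1+|a|)\log(2+|a|)$. Since $a_n=\lambda e^{a_{n-1}}$, this gives $\|k_{a_n}\|_1\le C(1+|a_n|+|a_na_{n-1}|)$. So for $n\ge2$ the $n$th term has norm at most $C(|D_n|^{-1}+|D_{n-1}|^{-1}+|D_{n-2}|^{-1})$, and $q\in L^1(\mathbb C)$.

Consider the contraction $g_*h(w)=w^{-2}\sum_{g(z)=w}h(z)$ of $L^1(\mathbb C)$. The partial fraction expansion of $\coth$ gives $g_*k_a=P_a-(1-a)P_0-aP_1$, where
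$$P_a(w)=\frac{w+g(a)}{2w^2(w-g(a))}=\frac1{g(a)(w-g(a))}-\frac1{g(a)w}-\frac1{2w^2}.$$
Summing, the terms $P_0$ and $P_1$ cancel, and
$$g_*q=\Big(q-\frac1w\Big)-\frac{L-1}w-\frac L{2w^2}=q .$$

Thus equality holds in the triangle inequality $\|g_*q\|_1\le\|q\|_1$. It follows that $|q|\,dA$ is a finite invariant measure. Moreover, put $\nu=q/|q|$ on $Y=\{q\ne0\}$ and $\nu=0$ elsewhere. Then
$$\nu(z)=\nu(g(z))\,\big(g'(z)/|g'(z)|\big)^2\quad\text{for a.e. }z\in Y.\tag{6}$$

The integral $\int_{|z|<\delta}|z-a|^{-1}dA$ is at most $2\pi\delta$, and is $O(\delta^2)$ for fixed $a\neq0$. Since $a_n\ne0$ for $n\ge1$, dominated convergence gives
$$\int_{|z|<\delta}|q-1/z|\,dA=o(\delta).\tag{7}$$
In particular, $Y$ has positive area.

For $t\in\mathbb N$, let $\Lambda_t$ be the closed set of points whose whole orbit has depth at most $t$. By Poincaré recurrence, we can choose a recurrent $x\in Y$ which is a Lebesgue point of $\nu$ and a density point of each $\Lambda_t$ containing it.

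Suppose $x\in\Lambda_t$. All segments starting at $x$ have radius at least some $\rho>0$, by Lemma 2(a). Their derivatives tend to infinity, by Lemma 4. By Koebe, the density of $\Lambda_t$ in $B(g^n(x),\rho/2)$ tends to $1$. By recurrence, $B(x,\rho/2)\subset\Lambda_t$. By Montel's theorem this contradicts $J(g)=\mathbb C$.

So the orbit of $x$ has record points $w_k$ whose depths tend to infinity. By Lemma 2(b), (4) and (2), the radii and derivatives of the segments from $x$ to $w_k$ tend to infinity. The inverse branches on $B(w_k,1)$ are therefore asymptotically affine and shrink to $x$. By (6), there are unimodular constants $\alpha_k$ with $\alpha_k\nu(w_k+\zeta)\to1$ in measure on $|\zeta|<1$.

On the other hand, $g(w_k+\zeta)=g(w_k)e^\zeta$ and $g(w_k)\to0$. By (6) and (7), $\beta_k\nu(w_k+\zeta)\to e^{i\operatorname{Im}\zeta}$ in measure for some unimodular constants $\beta_k$. These two limits are incompatible. ∎

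## 5. Steering into the tract

Fix $W=2\max(W_\infty(c_0),1/|L|)$ and $\kappa=\kappa(W)$. Choose $\varepsilon_0\in(0,1)$ and $m_0$ such that, for $m\ge m_0$, we have $|D_m(c_0)|\ge1$, and $E_m(c)\le\varepsilon_0$ implies that $(c,m)$ is regular. For $m\ge m_0$ put
$$H_m=\{c\text{ hyperbolic}:\ E_m(c)\le1,\ u_m(c)\le-3\}.$$
On $H_m$ we have $E_{m+1}\ge e^3-1>1$. Hence **the sets $H_m$ are pairwise disjoint**.

Call $(c,m)$ an *$\varepsilon$-record* if $m$ is a record of the singular orbit of $f_c$ and
$$|c-c_0|\le\varepsilon,\qquad E_m(c)\le\varepsilon,\qquad t_m(c)\ge1/\varepsilon.$$
Its *scale* is $s_m(c)=\rho_m(c)/|D_m(c)|$.

As $\varepsilon\to0$, uniformly over $\varepsilon$-records, we have $m\to\infty$. We also have $\rho_m\to\infty$, by Lemma 2(b) and (4), and $s_m\le4\pi/|D_{m-1}|\to0$.

Moreover, for fixed $C$,
$$\text{if }|c'-c|\le Cs_m(c)\text{ and }|D_j(c')|\ge|D_j(c)|/C\text{ for }j\le m,\text{ then }E_m(c')\to0.\tag{8}$$
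Indeed, any fixed number of initial terms tend to zero by continuity. The remaining terms total at most $C\varepsilon$ plus $C+1$ times a tail of $\sum|D_j(c_0)|^{-1}$.

**Lemma 7.** *For each $A\ge1$ there are $\varepsilon>0$ and $C_A\geq1$ with the following property. If $(c,m)$ is an $\varepsilon$-record of scale $s$ and $u_m(c)\le A\rho_m(c)$, then $H_m\cap B(c,C_As)$ contains a disc of radius $s/C_A$.*

*Proof.* Put $\rho=\rho_m(c)$ and $b=\kappa/(2W)$. Define a path by $c(0)=c$ and $\dot c(v)=-1/z_m'(c(v))$, so that
$$z_m(c(v))=z_m(c)-v.$$
Follow it for $0\le v\le(A+2)\rho$, for as long as it exists and $E_m(c(v))<\varepsilon_0$. On this interval $(c(v),m)$ is regular.

Let $\gamma(v)=\min_{j<m}(t_m-t_j)(c(v))$. Then $\gamma(0)\ge0$, and $\rho_m(c(v))\ge\gamma(v)$ by (3). Wherever $\rho_m(c(v))\ge b\rho/3$, (1) and (2) give
$$\Big|\frac{d}{dv}z_j(c(v))\Big|\le W^2\Big|\frac{D_j}{D_m}\Big|\le\frac{12\pi W^2}{b\rho}\le\frac12\qquad(j<m),$$
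provided $\varepsilon$ is small. At such points $\gamma$ grows at rate at least $1/2$.

For $v\le b\rho$, the path stays in the disc of Lemma 3, so $\rho_m(c(v))\ge\rho/5$. After that, the bound $\rho_m\ge\gamma$ takes over. By continuity, $\gamma(v)\ge v/2$ and $\rho_m(c(v))\ge b\rho/2$ on the whole interval.

Lemma 3 at $c(v)$ and Cauchy's estimate give $|\partial_c\log D_j|\le|D_m|/(\kappa\rho_m)$ for $j\le m$. Hence
$$\Big|\frac d{dv}\log D_j(c(v))\Big|\le\frac{2W}{\kappa b\rho}.$$
So each $|D_j|$ changes by a factor bounded in terms of $A$ and $W$, and $|c(v)-c|\le Cs$. By (8), $E_m(c(v))\le\varepsilon_0/2$ if $\varepsilon$ is small. The path therefore reaches $v=(A+2)\rho$. There $u_m\le-2\rho+C$.

Apply Lemma 3 at the endpoint, with $b\rho/2$ in place of $\rho$. The resulting disc has radius comparable to $s$. For small $\varepsilon$, on this disc $\rho_m\ge1$, $u_m\le-3$ and, by (8), $E_m\le1$. By Lemma 1(b) it lies in $H_m$. ∎

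## 6. Proof of Theorem B

Put $X_n=\max_{j\le n}\operatorname{Re}z_j$, and let $\exp^k$ denote the $k$th iterate of $\exp$.

**Proposition 8.** *Suppose $c_0$ is summable and is a density point of the non-hyperbolic parameters. Then for each $k\ge1$ we have $\exp^k(X_n)<n$ for all large $n$.*

*Proof.* Steps 1 and 2 concern the case $\sup t_n=\infty$. Put $d_n=\max(1,t_0,\dots,t_{n-1})$.

**Step 1. For each $K\ge1$ there is $C$ such that, for all $m\ge1$,**
$$\max_{j<m}\log|D_j|\ge Kd_m-C.\tag{9}$$

Let $m_1$ be the first time the depth exceeds $T$, and $m_{i+1}$ the first time it exceeds $t_{m_i}+1$. By Lemma 5, with $C_2=eC_1$,
$$\sum_{m_i\le j<m_{i+1}}e^{-u_j}\le C_2e^{-u_{m_i}}.\tag{10}$$
Lemma 7 and the density hypothesis imply $u_{m_i}/\rho_{m_i}\to\infty$.

We claim that $b_i=u_{m_i}-Kt_{m_i}$ is bounded below. If not, then $b_l\le\min(0,b_1,\dots,b_{l-1})$ for infinitely many $l$. For such a large $l$, put $m=m_l$ and $\tau=t_m-2\rho_m$, and consider $\sum_{j<m,\,t_j\ge\tau}e^{-u_j}$.

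The block (10) contributes only if $t_{m_i}\ge\tau-1$, and then at most $C_2e^{-b_l-Kt_{m_i}}$. The times $j<m_1$ contribute only if $\tau\le T$, and then at most $W$. So Lemma 2(b) gives
$$e^{-3\rho_m}\le Ce^{-b_l-K\tau}=Ce^{-u_m+2K\rho_m}.$$
This contradicts $u_m/\rho_m\to\infty$ and proves the claim.

To obtain (9), take $j$ to be the last $m_i<m$, or $j=0$ if there is none.

**Step 2. Fix $R\ge1$. For large $n$ there is $m\le n$ with $\rho_m\ge R$ and $\operatorname{Re}z_m\ge X_n/3$.**

Consider any $l$ with $\rho_l<R$. Let $m<l$ be the largest integer for which the branch $\psi$ of $f^{-m}$ taking $z_l$ to $z_{l-m}$ extends to a disc about $z_l$ of radius greater than $\rho_l$. Then $\psi$ takes the value $c_0$ on $\partial B(z_l,\rho_l)$. That is,
$$|z_m-z_l|=\rho_l,\qquad\psi(z_m)=c_0.$$

By Lemma 2(a), $\psi$ extends univalently to $B(z_l,\rho_l)\cup B(z_m,\rho')$, where $\rho'=e^{-d_m}/(16W)$. The point of $[z_m,z_l]$ at distance $v$ from $z_m$ is at distance at least $(v+\rho')/3$ from the boundary of this union. Integrating Koebe's bound $|\psi''/\psi'|\le4/\mathrm{dist}$ gives $|\psi'|\le(1+R/\rho')^{12}/|D_m|$ on $[z_m,z_l]$. Therefore
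$$e^{-d_l}\le|z_{l-m}-c_0|\le Ce^{12d_m}/|D_m|.$$
By (2), $|D_j|\le Ce^{d_m}|D_m|$ for $j<m$. With (9), we obtain $(K-13)d_m\le d_l+C$. For $m=0$ this holds trivially after enlarging $C$.

Take $K=13+2e^{2R}$. Then there is $d_*$ such that $d_l>d_*$ implies $d_m\le e^{-2R}d_l$.

Start at an index $l\le n$ with $\operatorname{Re}z_l=X_n$. Repeat the replacement $l\mapsto m$ until $\rho_m\ge R$ or $d_m\le d_*$. There are at most $(\log d_n)/(2R)$ steps, each of length less than $R$. Since $d_n\le e^{X_n}+|c_0|+1$, the final point has $\operatorname{Re}z_m\ge X_n/3$ for large $n$. This forces $m\to\infty$, so $d_m>d_*$, and therefore $\rho_m\ge R$.

**Step 3. Conclusion.**

Suppose $n\le\exp^k(X)$, where $X=X_n$, for infinitely many $n$. Then $X\to\infty$. Let $R=20W/\kappa$. We choose a time $p\le n+1$ and a disc $\Delta$ about $c_0$ from Lemma 3.

* If $\sup t_j=\infty$, take $p=m$ from Step 2 and $\rho=R$.
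* If $\sup t_j<\infty$, then all $\rho_j\ge\rho_*$ for some $\rho_*\in(0,1)$. Choose $m\le n$ with $\operatorname{Re}z_m=X$. Then $\rho_{m+1}\ge\rho_*e^X/4\ge RX$. Take $p=m+1$ and $\rho=RX$.

By (2), the radius of $\Delta$ tends to $0$. On $\Delta$ we have $|D_j|\le2e^{(n+1)X}$ for $j\le p$.

A *chart at time $i$ with centre $a$* is a holomorphic map $\psi:B(a,10)\to\Delta$ with $z_i\circ\psi=\mathrm{id}$. Its *core* is $\psi(B(a,5))$. In the first case above, $z_p(\Delta)\supset B(z_p(c_0),10)$. In the second, $z_p(\Delta)\supset B(z_p(c_0),10X)$ and $\operatorname{Re}z_p(c_0)$ is bounded below. In both cases, Lemma 3 shows that a fixed proportion of $\Delta$ is filled by disjoint cores of charts at time $p$ with $\operatorname{Re}a\ge X/3$.

Take a chart at time $i$ with $\operatorname{Re}a$ large, and a sign $\pm$. Choose $a'$ with $\operatorname{Re}a'=\operatorname{Re}a$, $|a'-a|\le\pi$ and $\pm e^{a'}>0$. By Cauchy's estimate, $|\psi'|\le1$ on $B(a,5)$. So on $B(a',1/2)$ the function
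$$z_{i+1}(\psi(w))=e^w+\psi(w)$$
is univalent with bounded distortion, and satisfies $\pm\operatorname{Re}z_{i+1}\ge\frac12e^{\operatorname{Re}a}$. Pack its image with discs of radius $10$. This fills a fixed proportion of the core with disjoint cores of charts at time $i+1$.

Do this $k+2$ times with the sign $+$, then once with the sign $-$. The resulting parameters fill a proportion of $\Delta$ that is bounded below independently of $n$.

For such a parameter, let $y$ be the real part of the centre after the last $+$ step, and let $q=p+k+3$. For large $X$ we have $y\ge\exp^{k+1}(X)\ge(n+2)X$. Hence
$$\sum_{j\le q}|D_j|\le e^{(k+6)y},\qquad t_q\ge e^y/2 .$$
By Lemma 1(a) the parameter is hyperbolic. This contradicts the density hypothesis. ∎

*Proof of Theorem B.* Suppose the Borel set of summable parameters has positive area. By Proposition 8, it contains a compact set $F$ of positive area on which $\exp^5(X_n)\le n$ for all $n$ beyond a fixed integer.

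Marcinkiewicz's theorem [S, Ch. I, §2.3] states that for a closed set $F\subset\mathbb C$ and almost every $c_0\in F$,
$$I(c_0)=\int_{|y-c_0|<1}\frac{\operatorname{dist}(y,F)}{|y-c_0|^3}\,dA(y)<\infty .$$
We show that $I(c_0)=\infty$ for every $c_0\in F$.

For large $N$, define $X$ by $\exp^5(X)=2N$, and put
$$t=2e^X,\qquad\rho=\frac{e^{-t}}{16W},\qquad p=\lceil e^{3t}\rceil\le N,\qquad\eta=e^{-p(X+2)}.$$
On $F$ we have $\operatorname{Re}z_j\le X$ and $t_j\le t$ for $j\le2N$. For $m_0\le n\le N$, Lemmas 2(a) and 3 apply to the disc about $c_0$ of radius $r_n=\kappa\rho/|D_n(c_0)|$.

Lemma 5 gives $\sum_{j=1}^p|D_n/D_{n+j}|\le C_1e^t$ at $c_0$. So, by (1), some $j\in[1,p]$ has $r_n|z_{n+j}'(c_0)|\ge e^t/C$. By Cauchy's estimate, $|z_{n+j}(c_1)|\ge e^t/C$ for some $c_1\in B(c_0,r_n/2)$, with a larger $C$. Hence
$$\operatorname{Re}z_{n+j-1}(c_1)>X+1.$$

The disc $B(c_1,\eta r_n)$ misses $F$. Indeed, suppose it contains $c'\in F$, and let $\delta_i=|z_{n+i}(c')-z_{n+i}(c_1)|$. Then $\delta_0\le\eta$, and $\delta_{i+1}\le e^{X+1}\delta_i+\eta$ as long as $\delta_i\le1$. Thus $\delta_i\le\eta e^{i(X+2)}\le1$ for $i\le p$. This gives $\operatorname{Re}z_{n+j-1}(c')>X$, a contradiction.

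Therefore the annulus $\eta r_n/2<|y-c_0|<r_n$ contributes at least $\eta^3/3$ to $I(c_0)$.

Put $G=\log(2/\eta)\ge X$. For $m_0\le n\le N$, the sequence $\log|D_n(c_0)|$ increases by at most $G$ per step. By summability, it reaches $\log N-C$. So at least $(\log N)/(3G)$ of these annuli are disjoint, and
$$I(c_0)\ge\frac{\eta^3\log N}{9G}.$$
Since $G=o(\exp^3X)$ and $\log N\ge\exp^4(X)-1$, the right side tends to infinity. ∎

## 7. Proof of Theorem A

Fix a summable $c_0$, and write $B_r=B(c_0,r)$. Choose $\varepsilon\le\min(\varepsilon_0,\varepsilon_1)$ for which Lemma 7 holds with $A=8$, and for which all $\varepsilon$-records have $m\ge m_0$ and $\rho_m\ge5$.

Fix $\theta\in(0,1)$ and $J\in\mathbb N$. We will choose $\sigma\in(0,e^{-3})$ depending on $\theta$ and $J$, and then let $r\to0$. The constants $C,C_3$ below do not depend on $\theta,J,\sigma,r$.

For an $\varepsilon$-record $(c,m)$ with $c\in B_r$, put $\Delta_m(c)=B(c,\kappa s_m(c))$. Call the record *old* if $\kappa s_m(c)>2r$, and *new* otherwise.

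### New records

Let $N_m$ be the set of $c\in B_r$ for which $(c,m)$ is a new $\varepsilon$-record with $u_m\le8\rho_m$. Let $G_m=\bigcup_{c\in N_m}\Delta_m(c)$, an open set.

Lemma 7 and Vitali's covering lemma give $\operatorname{area}G_m\le C\operatorname{area}(H_m\cap B_{Cr})$. The $H_m$ are disjoint, so
$$\sum_m\operatorname{area}G_m\le Cr^2.\tag{11}$$
Thus the set $Q$ of points lying in more than $J$ of the $G_m$ has area at most $Cr^2/J$.

Next let
$$Z_m=\{c\in N_m:\ \rho_m\ge3/\theta,\ |u_m|\le\theta\rho_m\}.$$
Suppose $c,c'\in Z_m$ and $c'\in\Delta_m(c)$. Then $\rho_m(c')\le5\rho_m(c)$. Otherwise $c\in\Delta_m(c')$, and Lemma 3 at $c'$ gives a contradiction. It follows that $|t_m(c')-t_m(c)|\le7\theta\rho_m(c)$.

By Lemma 3, $Z_m\cap\Delta_m(c)$ therefore has outer area at most $C\theta\operatorname{area}\Delta_m(c)$. By Besicovitch's covering theorem and (11), the set $Z=\bigcup_m Z_m$ has outer area at most $C\theta r^2$.

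### Old records

Call $m$ an *old time* if $(c,m)$ is old for some $c\in B_r$. Then $B_r\subset\Delta_m(c)$, so the estimates of Lemma 3 hold on all of $B_r$. In particular $s_m(c_0)>r/(3\kappa)$. By (2),
$$r|D_j(c_0)|\le12\pi\kappa\le1\qquad(j<m).$$
Hence at most one old time, say $m_*$, has $r|D_{m_*}(c_0)|>1$. For every other old time, (1) and Lemma 3 give
$$|u_m(c')-u_m(c_0)|\le C\qquad(c'\in B_r).\tag{12}$$

Let $P=\{c\in B_r:|u_{m_*}(c)|\le\log(1/\sigma)\}$, or $P=\emptyset$ if $m_*$ does not exist. As $r\to0$, we have $m_*\to\infty$ and so $u_{m_*}(c_0)\to\infty$. Thus $z_{m_*}(P)$ lies in a vertical strip of fixed width whose distance from $z_{m_*}(c_0)$ tends to infinity. If $P$ is nonempty, this forces $r|z_{m_*}'(c_0)|\to\infty$. By Lemma 3, $\operatorname{area}P=o(r^2)$.

### The remaining parameters

**Claim.** *If $\sigma$ is small enough, and then $r$ is small enough, every non-hyperbolic $c\in B_r\setminus(Q\cup Z\cup P)$ is summable.*

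*Proof.* Choose $n_0$ with $\sum_{j>n_0}|D_j(c_0)|^{-1}\le\sigma$. Choose $T'\ge\max(T,1/\varepsilon)$ such that
$$t_j(c)<T'-2\log(1/\sigma)\qquad(j\le n_0,\ |c-c_0|\le1).\tag{13}$$
For our parameter $c$, let $m_1$ be the first time the depth exceeds $T'$, and $m_{k+1}$ the first time it exceeds $t_{m_k}+1$. These times may be infinite.

For small $r$ we have $E_{m_1}(c)\le\sigma$. To see this, choose $n_1$ with
$$\sum_{j>n_1}|D_j(c_0)|^{-1}+\frac{2M_{T'}}{|D_{n_1}(c_0)|}\le\frac\sigma2.$$
Use continuity for the terms up to $n_1$, and Lemma 4 from $n_1$ to $m_1$. If $m_1=\infty$, we are done.

Otherwise define
$$\omega_1=2\sigma,\qquad\omega_{k+1}=\omega_k+C_2e^{-u_{m_k}(c)},\qquad C_2=eC_1.$$
We prove by induction that
$$E_{m_k}(c)\le\omega_k,\qquad\sum_{n_0<j\le m_k}|D_j(c)|^{-1}\le\omega_k,\qquad\omega_k\le\min(\varepsilon,e^{-9/\theta}).\tag{14}$$
This implies summability, whether or not the sequence $m_k$ terminates. It holds for $k=1$ if $\sigma$ is small.

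Assume (14) up to $k$, with $m_k<\infty$. Let $i\le k$ and $m=m_i$. Then $(c,m)$ is an $\varepsilon$-record, and $u_m>-3$ by Lemma 1(b). Also
$$e^{-3\rho_m}\le\omega_i.\tag{15}$$
This is clear if $\rho_m\ge\log(1/\sigma)$. Otherwise, by (13), the sum in Lemma 2(b) involves only indices $j>n_0$, so it is at most $\omega_i$.

There are three types of index $i\le k$.

1. *The record is old.* By (12) and $c\notin P$, the numbers $e^{-u_{m_i}}$ for these indices total at most $C\sigma$.

2. *The record is new and $u_m>8\rho_m$.* Put
$$\beta_i=\sum_{j<m}e^{-u_j}e^{-(t_m-t_j)}.$$
Lemma 2(b) gives $e^{-5\rho_m}\le\beta_i$. With (15), we get $e^{-u_m}\le\beta_i\omega_i$. For fixed $j$, the numbers $t_{m_i}-t_j$ with $m_i>j$ are nonnegative and at least $1$ apart. Hence $\sum_i\beta_i\le2W_{m_k}(c)\le2W$.

3. *The record is new and $u_m\le8\rho_m$.* There are at most $J$ such indices, since $c\notin Q$. By (14) and (15), $\rho_m\ge3/\theta$. Since $c\notin Z$ and $u_m>-3$, we have $u_m>\theta\rho_m$. Hence $e^{-u_m}\le\omega_i^{\theta/3}$.

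A run of indices of types 1 and 2 takes a value $\omega\ge\sigma$ to at most $(\omega+C\sigma)e^{2C_2W}$, which is at most a constant times $\omega$. An index of type 3 takes $\omega\le1$ to at most $(1+C_2)\omega^{\theta/3}$. Therefore
$$\omega_{k+1}\le h^{\circ(J+1)}(2\sigma),\qquad h(\omega)=C_3\,\omega^{\theta/3}.$$
This bound does not depend on $k$, and tends to $0$ with $\sigma$. We choose $\sigma$ so that it is at most $\min(\varepsilon,e^{-9/\theta})$. This gives the third inequality of (14) for $k+1$.

For the first two, use induction on $n$ with $m_k<n\le m_{k+1}$. If $E_{n-1}(c)\le\varepsilon$, then Lemma 5 applies to the segment $z_{m_k},\dots,z_n$ and gives
$$\sum_{m_k<j\le n}|D_j(c)|^{-1}\le C_2e^{-u_{m_k}}.$$
Adding the same bounds for the earlier blocks gives $\sum_{m_1<j\le n}|D_j(c)|^{-1}\le\omega_{k+1}-2\sigma$. By the choice of $n_0$ and the bound $E_{m_1}(c)\le\sigma$, both $E_n(c)$ and $\sum_{n_0<j\le n}|D_j(c)|^{-1}$ are at most $\omega_{k+1}\le\varepsilon$. This completes both inductions. ∎

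By the Claim and Theorem B,
$$\limsup_{r\to0}\frac{\operatorname{area}\{c\in B_r:\ c\text{ is not hyperbolic}\}}{r^2}\le C\Big(\theta+\frac1J\Big).$$
Letting $\theta\to0$ and $J\to\infty$ proves Theorem A. ∎

## References

[A] M. Astorg, *Summability condition and rigidity for finite type maps*, arXiv:1602.05172.

[AC] M. Aspenberg and W. Cui, *Perturbations of exponential maps: Non-recurrent dynamics*, arXiv:2206.11093.

[CK] T. Chen and L. Keen, *Dynamics of generalized Nevanlinna functions*, arXiv:1805.10974.

[D] N. Dobbs, *Perturbing Misiurewicz parameters in the exponential family*, Comm. Math. Phys. 335 (2015), 571–608.

[EL] A. Eremenko and M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992).

[L] G. Levin, *Perturbations of weakly expanding critical orbits*, arXiv:1111.6270.

[M] C. McMullen, *Complex Dynamics and Renormalization*, Princeton University Press, 1994.

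[MS] P. Makienko and G. Sienra, *Poincaré series and instability of exponential maps*, arXiv:math/0506143.

[P] F. Przytycki, *Iterations of holomorphic Collet–Eckmann maps: conformal and invariant measures*, Trans. Amer. Math. Soc. 350 (1998).

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[UZ] M. Urbański and A. Zdunik, *Instability of exponential Collet–Eckmann maps*, Israel J. Math. 161 (2007).

[WZ] X. Wang and G. Zhang, *Most of the maps near the exponential are hyperbolic*, Nagoya Math. J. 191 (2008).
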